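\documentclass[12pt,a4paper]{article}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round]{natbib}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rea}{\mathbb R}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{An elementary proof of exact inference\\ from finite market data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"ubler, Malhotra and Polemarchakis showed that finitely many observations of endowments and equilibrium prices reveal any given strict preference of any individual in an exchange economy. We give a short proof from first principles. First, a telescoping sum yields an explicit chain of revealed preferences between two bundles. Second, the weak axiom leaves only one way to divide aggregate demand among individuals. Their identification assumption is not needed.
\end{abstract}

Why should finitely many equilibrium prices disclose how one trader ranks two bundles, when that trader's purchases are never seen? How much of the theory of integrability does the answer require?

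\citet*{kmp21}, henceforth KMP, consider a sequence of observations of prices, incomes and aggregate demand that becomes dense. Their main result, Theorem 3, states that if an individual strictly prefers $x$ to $y$, then, after finitely many observations, every division of aggregate demand that obeys the strong axiom reveals this preference.\footnote{Numbering and comparisons refer to the version of July 2021. The abstract of a revision, \citet{kmp22}, announces the same result; we have not examined the proofs in that revision.}

For a single consumer, the use of chains of small compensated steps goes back to \citet{samuelson48}, \citet{houthakker50} and \citet{uzawa60}. \citet{mascolell77} proved that demand determines Lipschitzian preferences and reveals their strict comparisons, and \citet{mascolell78} studied the limit of finite samples. Recently, \citet{depascalepegon26} showed that every data set without strict cycles has a quasi-concave rationalization, in a suitable sense, but one that need not be unique.

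For an economy, \citet{brownmatzkin96} characterized the finite data that are compatible with equilibrium. The recovery of individual demands from a continuum of equilibria is the subject of \citet{brownmatzkin90}, \citet{balasko04}, \citet{chiapporietal04}, \citet{carvajalriascos05} and \citet{matzkin05}.

The proof of KMP draws on both lines of work. It builds an auxiliary preference relation and applies to it the uniqueness theorem of \citet{mascolell77}. It invokes \citet{mascolell78} to rationalize infinite sequences of candidate choices. And it assumes, as Assumption 1, that aggregate demand identifies the profile of preferences.

Here we use none of these three ingredients. We write down a chain of $N$ steps from $x$ toward $y$ and bound the utility lost along it by a sum that telescopes to $O(1/N)$. We then show directly that candidate choices which satisfy the weak axiom at all observations are the true ones. Compactness returns us to finite data. Besides compactness, the only outside tool is the separating hyperplane theorem. The result is also somewhat stronger: Assumption 1 is dropped, only the individual in question needs Lipschitzian preferences, and one chain of observations serves for all divisions of aggregate demand.

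Section 1 sets out the model. Section 2 constructs the chain, and Section 3 proves the theorem of KMP.

\section{Preliminaries}

The model is that of KMP.

\subsection{Preferences}

The consumption set is $\mathbf X=\Rea^L_{++}$.\footnote{The proofs of both theorems apply unchanged to $\mathbf X=\Rea^L_+$, if the two bundles being compared are strictly positive.} Throughout, preferences are complete, transitive, continuous, strictly convex and monotone: $x\ge y$ and $x\ne y$ imply $x\succ y$. Let $\mathbf R_+(z)=\{z':z'\succeq z\}$, let $\delta$ be the distance from a point to a set, and let
\[
\mathbf X_r=\{z:(1+r)^{-1}\one\le z\le(1+r)\one\}.
\]
A preference relation is \emph{Lipschitzian} if for each $r>0$ there are $\kappa,\epsilon>0$ such that, for $x,y,z\in\mathbf X_r$,
\begin{equation}\label{lip}
x\sim y\ \text{ and }\ \|x-z\|<\epsilon\quad\Longrightarrow\quad
\delta(x,\mathbf R_+(z))\le\kappa\,\delta(y,\mathbf R_+(z)).
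\end{equation}

\subsection{Demand}

As in KMP, demand at prices $p\gg0$ and income $w>0$ exists and is a continuous function $f(p,w)$.\footnote{Continuity follows from existence. Let $(p_n,w_n)\to(p,w)$ and $z=f(p,w)$, and suppose $f(p_n,w_n)\to z'\ne z$ in $\Rea^L_+$. The midpoint $c$ of $z$ and $z'$ lies in $\mathbf X$ and is affordable, so $\lambda z\succ c$ for some $\lambda<1$. For large $n$, both $z$ and $f(p_n,w_n)$ are at least as good as $\lambda z$, hence so is their midpoint. In the limit $c\succeq\lambda z$, a contradiction.} It is homogeneous of degree zero, and $p\cdot f(p,w)=w$.

Every $z\gg0$ has \emph{supporting prices} $\pi\gg0$, that is, $z=f(\pi,\pi\cdot z)$. Indeed, separation gives $\pi\neq0$ with $\pi\cdot z'\ge\pi\cdot z$ for all $z'\succ z$. By monotonicity $\pi\ge0$, so $\pi\cdot z>0$. If $z'\succ z$, then $\lambda z'\succ z$ for some $\lambda<1$, so in fact $\pi\cdot z'>\pi\cdot z$. Adding a unit of any one commodity to $z$ now shows that $\pi\gg0$.

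\subsection{Equilibrium}

Individuals $h=1,\dots,H$ have preferences $\succeq^h$ and demands $f^h$. At incomes $w=(w^1,\dots,w^H)$, aggregate demand is
\[
d(p,w)=\sum_hf^h(p,w^h).
\]
Prices $p$ clear markets at endowments $(e^h)$ exactly when $d(p,w)=\sum_he^h$ for $w^h=p\cdot e^h$. An observed equilibrium is thus an observed value of $d$. Incomes are confined to a box $\mathbf W$, the product of the closures of open intervals $I_h=(\underline w_h,\overline w_h)$, where $0<\underline w_h<\overline w_h$.

\subsection{A preliminary result}

For $z\gg 0$, define the usual utility function $u$ by $z\sim u(z)\one$. Condition (\ref{lip}) enters only through the next lemma. The link between Lipschitzian preferences and Lipschitz utility is due to \citet{mascolell77}.

\begin{lemma}\label{lem:lip}
If $\succeq$ is Lipschitzian, then $u$ is Lipschitz on each $\mathbf X_r$.
\end{lemma}

\begin{proof}
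Fix $\theta\in(0,1)$ with $\theta(1+r)\|\one\|<\epsilon$. Take $a,b\in\mathbf X_r$ with $s=u(a)<t=u(b)$, and put $c=(s+\theta(t-s))\one$. Then $s\one$ and $c$ lie in $\mathbf X_r$, less than $\epsilon$ apart. Hence
\[
\theta(t-s)\le\delta(s\one,\mathbf R_+(c))\le\kappa\,\delta(a,\mathbf R_+(c))\le\kappa\|a-b\|.
\]
The first inequality holds because a bundle closer than $\theta(t-s)$ to $s\one$ is smaller than $c$ in every coordinate. The second is (\ref{lip}), and the third holds because $b\succeq c$.
\end{proof}

\section{Individual demand}

In this section there is one individual, whose choices $x_k=f(p_k,w_k)$, $k=1,2,\dots$, are observed. The normalized prices $p_k/w_k$ are dense in $\Rea^L_{++}$.

\subsection{Identification of pairwise choices}

The following is Theorem 1 of KMP, with all inequalities strict. The idea is to treat $x$ and $y$ as two composite goods. The individual gives up $x$ in $N$ equal installments, and is paid for each in units of $y$, at slightly less than the current marginal rate of substitution. The loss at each step is controlled by the change in that rate, and these changes telescope. A similar cancellation shows that a convex function is determined, up to a constant, by its subdifferential; see \citet{rockafellar66}.

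\begin{theorem}\label{thm:chain}
If $\succeq$ is Lipschitzian and $x\succ y$, there are observations $k_0,\dots,k_N$ with
\begin{equation}\label{chain}
x\gg x_{k_0},\qquad p_{k_j}\cdot x_{k_{j+1}}<w_{k_j}\quad(0\le j<N),\qquad x_{k_N}\gg y.
\end{equation}
\end{theorem}

\begin{proof}
Choose $z_0$ with $0\ll z_0\ll x$ and $z_0\succ y$, and numbers $m>0$ and $M>1$ with $3my\le z_0\le My$. By Lemma \ref{lem:lip}, there is a $K>0$ such that $u(z)-u(z-\sigma y)\le K\sigma$ whenever $my\le z-\sigma y\le z\le My$.

Let $N\ge M/m$. Given $z_j$, take supporting prices $\pi_j$, scaled so that $\pi_j\cdot y=1$, and put $r_j=\pi_j\cdot z_0\in[3m,M]$. For $j<N$, set
\[
z_{j+1}=z_j+\frac1N\Big(\big(r_j-\tfrac1N\big)y-z_0\Big).
\]
Thus $z_j$ is the average of $N-j$ copies of $z_0$ and the $j$ bundles $(r_i-\frac1N)y$, $i<j$. In particular, $2my\le z_j\le My$, so the recursion is well defined, and $z_N$ is a multiple of $y$.

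Valuing each step at the old and at the new prices gives
\[
\pi_j\cdot(z_j-z_{j+1})=\frac1{N^2},\qquad
\sigma_j:=\pi_{j+1}\cdot(z_j-z_{j+1})=\frac{r_{j+1}-r_j}N+\frac1{N^2}.
\]
By the first equation $z_j\succ z_{j+1}$, and therefore $\sigma_j>0$. By the second, $\sigma_j\le M/N\le m$. The bundle $z_j-\sigma_jy\ge my$ costs the same as $z_{j+1}$ at $\pi_{j+1}$, so it is no better than $z_{j+1}$. Hence $u(z_j)-u(z_{j+1})\le K\sigma_j$, and
\[
u(z_0)-u(z_N)\le K\sum_{j<N}\sigma_j=K\,\frac{r_N-r_0+1}N\le\frac{K(M+1)}N.
\]
For large $N$, then, $z_N\succ y$. As $z_N$ is a multiple of $y$, this means $z_N\gg y$.

The prices $q_j=\pi_j/(\pi_j\cdot z_j)$ now satisfy
\[
x\gg f(q_0,1),\qquad q_j\cdot f(q_{j+1},1)<1\quad(0\le j<N),\qquad f(q_N,1)\gg y.
\]
Since $f$ is continuous, these inequalities persist when each $q_j$ is replaced by a sufficiently close $p_{k_j}/w_{k_j}$.
\end{proof}

The supporting prices may be chosen arbitrarily, so kinks in indifference surfaces require no separate treatment.

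\section{Equilibrium}

We return to $H$ individuals. The sequence $(p_k,w_k)$ is dense in $\Rea^L_{++}\times\mathbf W$. The aggregates $D_k=d(p_k,w_k)$ are observed, while the choices $x^h_k=f^h(p_k,w^h_k)$ are not. An \emph{allocation} for observation $k$ is a vector $a_k=(a^h_k)_h\in\Rea^{HL}_+$ with
\[
p_k\cdot a^h_k=w^h_k\quad\text{for all }h,\qquad\sum_ha^h_k=D_k.
\]
Let $\mathbf C_n$ be the set of lists $(a_1,\dots,a_n)$ of allocations in which each individual obeys the strong axiom: there is no cycle of two or more distinct bundles, each affordable when its predecessor is chosen. The true choices belong to $\mathbf C_n$.

We need only the following weak form of the weak axiom, which holds on $\mathbf C_n$ for all $h$ and all $j,k\le n$:
\begin{equation}\label{weak}
p_k\cdot a^h_j<w^h_k\quad\Longrightarrow\quad p_j\cdot a^h_k\ge w^h_j.
\end{equation}
Unlike the strong axiom, (\ref{weak}) is preserved under limits, because a violation consists of two strict inequalities.

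The next lemma shows that (\ref{weak}) determines individual choices. Its first step combines the compensated law of demand with the perturbation device of \citet{minty62}. Its second step adapts an idea from the identification literature cited above: varying one income isolates one individual, whose demand vanishes with that income.

\begin{lemma}\label{lem:unique}
If an infinite sequence of allocations $(a_k)$ satisfies (\ref{weak}) for all $h,j,k$, then $a^h_k=x^h_k$ for all $h,k$.
\end{lemma}

\begin{proof}
For $p\gg0$ and an income $\tau>0$, collect the choices that would not conflict with the sequence:
\[
G^h(p,\tau)=\big\{z\in\Rea^L_+:\ p\cdot z=\tau,\text{ and }p\cdot a^h_k\ge\tau\text{ whenever }p_k\cdot z<w^h_k\big\}.
\]
The correspondence $G^h$ is homogeneous of degree zero and has a closed graph. By (\ref{weak}), $a^h_k\in G^h(p_k,w^h_k)$. The prices $p_k/w^h_k$ are dense and budget sets are locally uniformly bounded, so $G^h$ has nonempty values everywhere. It suffices to show that $G^h(p,\tau)=\{f^h(p,\tau)\}$.

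\medskip\noindent\emph{Step 1. If $w\in\operatorname{int}\mathbf W$ and $z^h\in G^h(p,w^h)$ for all $h$, then $\sum_hz^h=d(p,w)$.}

Put $z=\sum_hz^h$ and $v=d(p,w)-z$. For small $t>0$, the prices $p_t=p+tv$ and the compensated incomes $w_t=(p_t\cdot z^h)_h$ lie in $\Rea^L_{++}\times\operatorname{int}\mathbf W$. By density, $(p_t,w_t)$ is a limit of observations at which $p_k\cdot z^h<w^h_k$ for every $h$: these inequalities define an open set, which is entered by raising all incomes slightly. At each such observation $p\cdot a^h_k\ge w^h=p\cdot z^h$ for every $h$, so $p\cdot D_k\ge p\cdot z$. In the limit,
\[
p\cdot\big(d(p_t,w_t)-z\big)\ge0,\qquad\text{while}\qquad p_t\cdot\big(d(p_t,w_t)-z\big)=0
\]
by the budget identities. Subtracting gives $v\cdot(d(p_t,w_t)-z)\le0$. As $t\to0$, this becomes $v\cdot v\le0$, so $v=0$.

\medskip\noindent\emph{Step 2. The error $z-f^h(p,\tau)$ is zero for all $z\in G^h(p,\tau)$.}

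Fix $h$ and $p$, and, for $i\ne h$, fix $w^i\in I_i$ and $z^i\in G^i(p,w^i)$. By Step 1,
\[
z-f^h(p,\tau)=\sum_{i\ne h}\big(f^i(p,w^i)-z^i\big)\qquad\text{for all }\tau\in I_h,\ z\in G^h(p,\tau).
\]
So the error takes a single value for $\tau\in I_h$. The same holds at prices $p/s$, for any $s>0$. By homogeneity, the error at prices $p$ therefore takes a single value for $\tau\in sI_h$. These open intervals cover the connected set $(0,\infty)$, so the error takes a single value for all $\tau>0$. Both $z$ and $f^h(p,\tau)$ are nonnegative and cost $\tau$, so they tend to $0$ with $\tau$. The value is therefore $0$.
\end{proof}

Step 2 relies on a feature of the observations in KMP: $\mathbf W$ bounds nominal incomes, but prices range over the whole positive orthant, so real incomes can be arbitrarily small.

\subsection{Identification of individual choice}

Following KMP, write $x\succ^{R^h_n}y$ if, for every $(a_1,\dots,a_n)\in\mathbf C_n$, there are $k_0,\dots,k_N\le n$ with
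\[
x\ge a^h_{k_0},\qquad p_{k_j}\cdot a^h_{k_{j+1}}<p_{k_j}\cdot a^h_{k_j}\quad(0\le j<N),\qquad a^h_{k_N}\ge y.
\]

\begin{theorem}\label{thm:main}
Let all preferences be continuous, monotone and strictly convex, and let $\succeq^h$ be Lipschitzian. For any $x,y\in\mathbf X$ with $x\succ^hy$, there is an $n$ such that $x\succ^{R^h_n}y$. The same observations $k_0,\dots,k_N$ serve for all elements of $\mathbf C_n$.
\end{theorem}

\begin{proof}
Let $\mathbf A$ be the set of all infinite sequences of allocations, with the product topology. It is compact, as a product of compact sets. Let $\mathbf A_n$ be the closed subset on which (\ref{weak}) holds for all individuals and all $j,k\le n$.

Theorem \ref{thm:chain} gives $k_0,\dots,k_N$ for which the true choices of $h$ satisfy (\ref{chain}). Let $\mathbf U\subset\mathbf A$ consist of the sequences that satisfy these same inequalities, with $a^h_k$ in place of $x_k$. Then $\mathbf U$ is open and contains the true sequence.

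By Lemma \ref{lem:unique}, the decreasing compact sets $\mathbf A_n\setminus\mathbf U$ have empty intersection. Hence $\mathbf A_n\subset\mathbf U$ for some $n\ge\max_jk_j$. Any element of $\mathbf C_n$, continued with the true choices for $k>n$, lies in $\mathbf A_n$, and thus in $\mathbf U$.
\end{proof}

This contains Theorem 3 of KMP. Their Lemma 1 follows in the same way, with $\mathbf U=\{a\in\mathbf A:\|a^h_k-x^h_k\|<\epsilon\}$.

Finally, for Lipschitzian preferences their Assumption 1 is a consequence of the theorem. Suppose a second profile $(\succeq'^h)$ has the same aggregate demand on $\Rea^L_{++}\times\mathbf W$. Its choices belong to every $\mathbf C_n$, so $x\succ^hy$ implies $x\succ'^hy$. Conversely, if $x\succ'^hy$, then $\lambda x\succ'^hy$ for some $\lambda<1$. This rules out $y\succ^h\lambda x$, so $x\succ^h\lambda x\succeq^hy$. The two profiles coincide.

\end{document}
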